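\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rmq}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step (#1).}}

\title{Concentration in Lotka-Volterra parabolic equations:\\ uniform accuracy of arbitrary order and structure of the limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Lotka-Volterra parabolic equations for a population structured by a trait. When the mutation parameter $\ep$ vanishes, their solutions concentrate, and the limit is a constrained Hamilton-Jacobi equation whose solution has kinks and whose Lagrange multiplier has jumps. We show that these singularities do not limit the order of numerical methods. For smooth data, in any dimension and without concavity, we construct a scheme of arbitrarily high order whose error and cost are uniform in $\ep\in[0,1]$. For every $\eta>0$, an accuracy $1/N$ is reached in $O(N^\eta)$ operations.

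The same construction determines the structure of the limit. For all analytic data, the multiplier has finitely many jumps on bounded time intervals. Outside finitely many times it is analytic, and the dominant traits move along analytic solutions of the canonical equation of adaptive dynamics.
\end{abstract}

\section{Introduction}

This paper concerns the Lotka-Volterra parabolic equation
\begin{equation}\label{eq:n}
\partial_t n_\ep-\ep\Delta n_\ep=\frac{n_\ep}{\ep}R(x,I_\ep(t)),\qquad I_\ep(t)=\int_{\R^d}\psi(x)n_\ep(t,x)\dd x,
\end{equation}
for $x\in\R^d$, $t\in[0,T]$ and $\ep\in(0,1]$. Here $n_\ep$ is the density of individuals with trait $x$, the Laplacian models mutations, and the growth rate $R$ decreases with the weighted population size $I_\ep$. For small $\ep$ the population concentrates on dominant traits. Following \cite{DJMP,PB}, one sets $n_\ep=\e^{-u_\ep/\ep}$, which gives
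\begin{equation}\tag{$\mathrm P_\ep$}\label{eq:P}
\partial_t u_\ep+|\nabla u_\ep|^2=\ep\Delta u_\ep-R(x,I_\ep(t)),\qquad I_\ep(t)=\int_{\R^d}\psi\,\e^{-u_\ep/\ep}\dd x .
\end{equation}

We keep the structural assumptions of \cite{BMP,CHY}, with smooth data. The weight satisfies
\begin{equation}\tag{A1}\label{A1}
\psi\in\mathcal C^\infty(\R^d)\text{ is bounded with all its derivatives},\qquad \inf\psi>0 .
\end{equation}
The rate $R\in\mathcal C^\infty(\R^d\times\R_+)$ and all its derivatives are bounded when $I$ is bounded, and there are $K>0$ and $0<I_m\le I_M$ such that
\begin{equation}\tag{A2}\label{A2}
-K\le\partial_IR\le-1/K,\qquad \inf_xR(x,I_m)=0=\sup_xR(x,I_M).
\end{equation}
The initial datum is $u_\ep(0,\cdot)=g+\kappa_\ep$. The function $g\in\mathcal C^\infty(\R^d)$ has bounded derivatives of all positive orders, $\kappa_\ep$ is a constant, and
\begin{equation}\tag{A3}\label{A3}
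\min g=0,\qquad \liminf_{|x|\to\infty}g(x)/|x|>0,\qquad I_m/2\le I_\ep(0)\le 2I_M .
\end{equation}
The limit $\ep\to0$ is described by the following known result.

\begin{thm}[\cite{BMP,CL}]\label{thm:known}
Assume \eqref{A1}-\eqref{A2}-\eqref{A3} and $I_m\le I_\ep(0)\le I_M$. Then $u_\ep\to v$ locally uniformly and $I_\ep\to J$ almost everywhere, where $(v,J)$ is the unique viscosity solution in $W^{1,\infty}_{\rm loc}\times BV$ of
\begin{equation}\tag{$\mathrm P_0$}\label{eq:P0}
\partial_tv+|\nabla v|^2=-R(x,J(t)),\qquad \min_xv(t,x)=0,\qquad v(0,\cdot)=g .
\end{equation}
The function $J$ is nondecreasing, and
\begin{equation}\label{eq:var}
v(t,x)=\min_{\gamma(t)=x}\Big\{g(\gamma(0))+\int_0^t\Big(\frac{|\dot\gamma|^2}4-R(\gamma,J)\Big)\dd t'\Big\}.
\end{equation}
\end{thm}

We write $(u_0,I_0)=(v,J)$, and call the zeros of $v(t,\cdot)$ the \emph{dominant traits}. When $R$ is uniformly concave in $x$ and $g$ is uniformly convex, the limit is smooth. There is then a single dominant trait, which follows the canonical equation \cite{LMP,MR}, and the solution has an expansion in $\ep$ \cite{GMR}. In general $v$ develops kinks, and $J$ jumps when a distant trait takes over \cite{PB}. Theorem \ref{thm:known} allows infinitely many jumps, and a Cantor part in $J$.

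These singularities are the main obstacle in the numerical analysis. Calvez, Hivert and Yolda\c s \cite{CHY} introduced a monotone \emph{asymptotic-preserving} scheme for \eqref{eq:P}. They proved an error bound for fixed $\ep$, whose constant blows up as $\ep\to0$, and the convergence of the limit scheme, without rate. Their experiments suggest that the scheme is \emph{uniformly accurate}, that is, its error tends to zero uniformly in $\ep$, and that the limit scheme has order one. Gaudeul and Hivert \cite{GH} extended the convergence theory to other Hamiltonians. Schemes for related models are given in \cite{APR,HR}. We know of no result giving an order higher than one through kinks and jumps, even at $\ep=0$.

We prove that every order can be reached, uniformly in $\ep\in[0,1]$, at a cost almost proportional to the number of time steps (Theorem \ref{thm:UA}). We also prove that for analytic data the limit consists of finitely many phases of analytic adaptation (Theorem \ref{thm:an}). Neither result assumes concavity, nondegeneracy or genericity.

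Three difficulties have to be addressed. The first is the loss of regularity in the trait. We write $n_\ep$ exactly as a Laplace integral in a fixed number of auxiliary variables, with a phase that is smooth uniformly in $\ep$. This is a viscous counterpart of the generating families of Chaperon \cite{Ch}. The second is the coupling with a discontinuous multiplier. We treat it by deferred corrections, in the spirit of \cite{DGR}, applied to the primitive of $\ln I_\ep$. Their contraction comes from the integration by parts in time used by Calvez and Lam \cite{CL} to prove uniqueness. The third is the evaluation of Laplace integrals whose minima may be degenerate. For this we replace smooth functions by semialgebraic ones, as in Yomdin's work \cite{YC}. That shocks are compatible with high-order adaptive approximation goes back to DeVore and Lucier \cite{DL}, for conservation laws in one dimension. Another approach to accurate semialgebraic integration is developed in \cite{LMS}.

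The scheme and the main results are presented in Section \ref{sec:res}. Section \ref{sec:stab} contains the stability estimates and the Laplace representation. The convergence of the scheme is proved in Section \ref{sec:cv}. Laplace integrals are treated in Section \ref{sec:lap}, and the cost of the scheme in Section \ref{sec:cost}. Section \ref{sec:an} deals with analytic data.

\section{Construction of the scheme and main results}\label{sec:res}

Assumptions \eqref{A1}-\eqref{A2}-\eqref{A3} are in force throughout. The constants $c,C>0$ never depend on $\ep$ or on the discretization parameter $h$, which is supposed small.

Set $\theta_\ep=\ln I_\ep$ and $F(x,\theta)=R(x,\e^\theta)$. By Lemma \ref{lem:BV} below, $\theta_\ep$ stays in a compact interval independent of $\ep$. Let $\Theta$ be its closed $1$-neighborhood, and choose $K_1\ge1$ such that $1/K_1\le-\partial_\theta F\le K_1$ on $\R^d\times\Theta$. A \emph{control} is a right-continuous, piecewise $\mathcal C^1$ function $\vt$ of time with values in $\Theta$. We denote by $u[\vt]$ the solution of
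\[
\partial_tu+|\nabla u|^2=\ep\Delta u-F(x,\vt(t)),\qquad u(0,\cdot)=g+\kappa_\ep .
\]
Thus $\e^{-u[\vt]/\ep}$ solves a linear equation, and $u_\ep=u[\theta_\ep]$. We also fix a coarse subdivision $T_j=j\tau$ of $[0,T]$, independent of $h$ and $\ep$, with
\begin{equation}\label{eq:tau}
\tau=\frac Tm<\frac1{2L+1},\qquad L=1+\max\Big(\sup_{\R^d}\|D^2g\|,\ \sup_{\R^d\times\Theta}\|D_x^2F\|\Big).
\end{equation}

Let the integer $p\ge1$ be the desired order, and set
\[
\delta=h^{4p+5},\qquad r=8p+11 .
\]
If $0\le\ep<h^{3p}$, the scheme is run with $h^{3p}$ in place of $\ep$, and with a constant $\kappa$ for which \eqref{A3} holds. We may therefore describe it for $\ep\ge h^{3p}$.

The scheme builds times $t_n$ and a piecewise polynomial control $\theta_h$. It starts from $t_0=0$ and a number $\bar\theta_0$ within $\delta$ of $\theta_\ep(0)$. Given $t_n\in[T_j,T_{j+1})$, $\bar\theta_n$, and $\theta_h$ on $[0,t_n)$, put
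\[
t_n^*=\min(t_n+h,T_{j+1}),\qquad b_n(x)=-\partial_\theta F(x,\bar\theta_n).
\]
We compute controls $\vt^0,\dots,\vt^r$ on $[0,t_n^*]$, all equal to $\theta_h$ before $t_n$. The first is $\vt^0=\bar\theta_n$ on $[t_n,t_n^*]$. Given $\vt^l$, define
\begin{equation}\label{eq:H}
H^l(t,A)=\ln\int_{\R^d}\psi(x)\exp\Big(-\frac1\ep\Big[u[\vt^l](t,x)+b_n(x)\Big(A-\int_{t_n}^t\vt^l\Big)\Big]\Big)\dd x .
\end{equation}
One \emph{sweep} is given on $[t_n,t_n^*]$ by
\begin{equation}\tag{$\mathrm S$}\label{eq:S}
\left\{\begin{array}{ll}
\dot A=H^l(t,A),&A(t_n)=0,\\[3pt]
\|\frac{\mathrm d}{\mathrm dt}(\tilde A-A)\|_\infty\le\delta,\quad&\tilde A(t_n)=0,\\[3pt]
\vt^{l+1}=\frac{\mathrm d}{\mathrm dt}\mathcal L\tilde A .
\end{array}\right.
\end{equation}
Here $\tilde A$ is a continuous piecewise polynomial, whose computation is specified in Section \ref{sec:cost}. The slope limiter $\mathcal L=\mathcal L_-\mathcal L_+$ is defined by
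\[
\mathcal L_+A(t)=\min_{t_n\le t'\le t}\{A(t')+(\bar\theta_n+h)(t-t')\},\qquad
\mathcal L_-A(t)=\max_{t_n\le t'\le t}\{A(t')+(\bar\theta_n-h)(t-t')\}.
\]
It enforces $|\vt^{l+1}-\bar\theta_n|\le h$. It uses only past values, commutes with the addition of constants, and is nonexpansive in the supremum norm. It leaves unchanged any function whose slopes are within $h$ of $\bar\theta_n$.

Finally, $t_{n+1}$ is the infimum of the times in $[t_n,t_n^*]$ at which $|\vt^r-\bar\theta_n|\ge h/2$, or $t_n^*$ if there is none. We set $\theta_h=\vt^r$ on $[t_n,t_{n+1})$ and $\bar\theta_{n+1}=\theta_h(t_{n+1}^-)$. The numerical solution is
\[
I_h=\e^{\theta_h},\qquad u_h=u[\theta_h].
\]

We count cost in exact real arithmetic. An \emph{operation} is an arithmetic operation, a comparison, the evaluation at one point of an elementary function or of a derivative of $R$, $g$, $\psi$, or the extraction of the real roots of a univariate polynomial whose degree is bounded independently of $h$ and $\ep$.

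\begin{thm}[Uniform accuracy of arbitrary order]\label{thm:UA}
Let $p\ge1$ and $\eta>0$. The scheme can be implemented so that, for some $C,h_0>0$, the following holds for all $h\le h_0$ and all $\ep\in[0,1]$.
\begin{enumerate}[(i)]
\item Time $T$ is reached in at most $C/h$ steps and $Ch^{-1-\eta}$ operations in total. Any value $u_h(t,x)$ with $|x|\le|\ln h|$ is then obtained within $\delta$ in $Ch^{-\eta}$ further operations.
\item The error satisfies
\[
\|u_h-u_\ep\|_{L^\infty([0,T]\times\R^d)}+\|I_h-I_\ep\|_{L^1(0,T)}\le Ch^p .
\]
\item If $\ep\ge h^{3p}$, then also
\[
\|I_h-I_\ep\|_{L^\infty(0,T)}+\big\|\e^{-u_h/\ep}/n_\ep-1\big\|_{L^\infty([0,T]\times\R^d)}\le Ch^p .
\]
\end{enumerate}
\end{thm}

\begin{rmq}
The count includes the discretization in the trait, the quadratures and the nonlinear equations. Since $p$ is arbitrary, an error $1/N$ in (ii) costs $O(N^\eta)$ operations for every $\eta>0$, uniformly in $\ep$. By (iii), the density itself is obtained with relative error $1/N$ in $O((N/\ep)^\eta)$ operations, including during the fast transitions.
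\end{rmq}

\begin{rmq}
The constants grow quickly with $p$, $d$, $T$ and $1/\eta$. We have not implemented the scheme, and we do not claim that it is competitive at ordinary tolerances. The smoothness required of the data is stronger than in \cite{CHY}.
\end{rmq}

At $\ep=0$ the differential equation in \eqref{eq:S} becomes the constraint that a minimum vanishes. Iterating it indefinitely leads to the second result.

\begin{thm}[Structure of the solution of \eqref{eq:P0}]\label{thm:an}
Suppose in addition that $R$ and $g$ are real analytic. There is a finite subdivision $0=s_0<\dots<s_M=T$ such that, on each interval $(s_i,s_{i+1})$, the following holds.
\begin{enumerate}[(i)]
\item $J$ is analytic. Near each endpoint it is a convergent series in a fractional power of the distance to that endpoint.
\item $v$ is analytic in $(t,x)$ near each of its zeros. Every zero lies on an analytic curve $\bar x:(s_i,s_{i+1})\to\R^d$ of dominant traits, along which
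\begin{equation}\label{eq:canon}
R(\bar x,J)=0,\qquad D_x^2v(t,\bar x)\,\dot{\bar x}=\nabla_xR(\bar x,J).
\end{equation}
\item If $d=1$, the set of dominant traits is the union of finitely many such curves.
\end{enumerate}
In particular $J$ has finitely many jumps and no Cantor part.
\end{thm}

\begin{rmq}
Analyticity cannot be replaced by smoothness. Take $d=1$, $R=2+x-I$ for $|x|\le1$, and $g$ convex and vanishing only at $0$. For small $t$, \eqref{eq:var} gives $\int_0^tJ=2t+t^3/3+\max_y(ty-g(y))$. Each interval on which $g$ is affine with a small positive slope produces a jump, and a smooth $g$ can have infinitely many such slopes.
\end{rmq}

\section{Stability estimates and Laplace representation}\label{sec:stab}

For fixed $\ep>0$ the solutions are classical between the jumps of the control, and their derivatives of positive order in the trait are bounded. The maximum principle gives
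\begin{equation}\label{eq:Lip}
|\nabla u[\vt]|\le C,\qquad |u[\vt]-g-\kappa_\ep|\le C .
\end{equation}
In particular the densities decay exponentially, which justifies the integrations by parts below.

Put $\ell(\ep)=\ep(1+|\ln\ep|)$. If $f\ge c|z|-C$, $\min f\le C$, and $f$ is $C$-Lipschitz on a unit ball centered at a minimum point, then
\begin{equation}\label{eq:Laplace}
\Big|\ep\ln\int\e^{-f/\ep}\dd z+\min f\Big|\le C\ell(\ep).
\end{equation}
Indeed $\int\e^{-(f-\min f)/\ep}$ is at most $\int\e^{-(f-\min f)}$, and at least $c$ times the volume of a ball of radius $\ep$. In particular $|\kappa_\ep|\le C\ell(\ep)$.

The first lemma is a local form of the $BV$ estimate of \cite{PB,BMP}.

\begin{lem}\label{lem:BV}
We have $|\theta_\ep|\le C$ on $[0,T]$. On every interval $\mathcal I\subset[0,T]$,
\[
\TV(\theta_\ep;\mathcal I)\le2\operatorname{osc}_{\mathcal I}\theta_\ep+C|\mathcal I| .
\]
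\end{lem}

\begin{proof}
Let $q=\ep^{-1}\int\psi Rn_\ep$. Then $\dot I_\ep=q+\ep\int n_\ep\Delta\psi=q+O(\ep I_\ep)$. Since $q\ge0$ when $I_\ep\le I_m$ and $q\le0$ when $I_\ep\ge I_M$, we get $\e^{-CT}I_m/2\le I_\ep\le2\e^{CT}I_M$. Next,
\[
\dot q=\frac{\dot I_\ep}\ep\int\psi\,\partial_IR\,n_\ep+\int n_\ep\Delta(\psi R)+\frac1{\ep^2}\int\psi R^2n_\ep\ge-\frac{\lambda(t)}\ep q-C,
\]
with $\lambda=-\int\psi\,\partial_IR\,n_\ep\ge c$. For a large constant $C'$, we thus have $\dot q>0$ whenever $q\le-C'$. So $\{q<-C'\}$ is an initial interval, possibly empty. On it $\dot\theta_\ep\le C$, and after it $\dot\theta_\ep\ge-C$. On each of the two corresponding parts of $\mathcal I$, the variation is at most the oscillation plus $2C$ times the length.
\end{proof}

The next lemma is a parabolic version of the main argument of \cite{CL}.

\begin{lem}\label{lem:stab}
Let $\vt_1,\vt_2$ be controls, $e(t)=\int_0^t(\vt_1-\vt_2)$, $\mu=\mathrm dt+|\mathrm d\vt_1|+|\mathrm d\vt_2|$, and
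\[
\beta(t,x)=-\int_0^1\partial_\theta F\big(x,\sigma\vt_1(t)+(1-\sigma)\vt_2(t)\big)\dd\sigma\in[1/K_1,K_1].
\]
Then $\big|u[\vt_1]-u[\vt_2]-\beta e\big|(t,x)\le C\int_{[0,t]}|e|\dd\mu$.
\end{lem}

\begin{proof}
Let $\mathcal P=\partial_t+\nabla(u[\vt_1]+u[\vt_2])\cdot\nabla-\ep\Delta$. We have $\mathcal P(u[\vt_1]-u[\vt_2])=\beta\dot e$. By \eqref{eq:Lip}, the function $w=u[\vt_1]-u[\vt_2]-\beta e$ satisfies
\[
|\mathcal Pw|=|e\,\mathcal P\beta|\le C|e|(1+|\dot\vt_1|+|\dot\vt_2|)
\]
between jumps. It jumps by at most $C|e(t)|\mu(\{t\})$, and $w(0,\cdot)=0$. The maximum principle gives the result.
\end{proof}

We now separate the solution into pieces that never develop kinks. For $t\in[T_j,T_{j+1}]$, write $s=\tau+t-T_j\in[\tau,2\tau]$ and $y=(y_0,\dots,y_j)\in(\R^d)^{j+1}$.

\begin{lem}\label{lem:rep}
For every control $\vt$ and $t\in[T_j,T_{j+1}]$,
\begin{equation}\label{eq:rep}
\e^{-u[\vt](t,x)/\ep}=\int\e^{-\Phi(t,x,y)/\ep}\dd y,\qquad
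\Phi=\frac{|x-y_j|^2}{4s}+\sum_{i<j}\frac{|y_{i+1}-y_i|^2}{4\tau}+S(t,x,y)+c_\ep(t),
\end{equation}
where $c_\ep=\kappa_\ep+\frac{d\ep}2(\ln(4\pi\ep s)+j\ln(4\pi\ep\tau))$. Uniformly in $\ep$ and $\vt$, all derivatives of $S$ of positive order in $(x,y)$ are bounded, $S$ is Lipschitz in $\ep$, and
\begin{equation}\label{eq:Sg}
|S(t,x,y)-g(x)|\le C\big(1+\max_i|y_i-x|\big).
\end{equation}
\end{lem}

\begin{proof}
Let $S$ be continuous in time, equal to $g(x)$ at $t=0$, and solve on each $[T_j,T_{j+1}]$
\[
\partial_tS+\frac{x-y_j}s\cdot\nabla_xS+|\nabla_xS|^2=\ep\Delta_xS-F(x,\vt).
\]
Up to time $T_{j+1}$ it depends only on $y_0,\dots,y_j$. With $G_s(x)=(4\pi\ep s)^{-d/2}\e^{-|x|^2/(4\ep s)}$, we have
\[
\e^{-\Phi/\ep}=G_s(x-y_j)\prod_{i<j}G_\tau(y_{i+1}-y_i)\,\e^{-(S+\kappa_\ep)/\ep}.
\]
Since $\partial_sG_s=\ep\Delta G_s$ and $2\ep\nabla\ln G_s=-x/s$, this function solves $\partial_tn=\ep\Delta n+Fn/\ep$ for each $y$. Its integral in $y$ has the right initial value because $\int G_\tau=1$. It is continuous at the times $T_j$ because $G_\tau*G_\tau=G_{2\tau}$. This gives \eqref{eq:rep}.

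To estimate $S$, let $X(t,\xi,y)$ solve $\dot X=(X-y_j)/s$ with $X(0)=\xi$. Then $X$ equals $a(t)\xi$ plus a linear function of $y$, where $\dot a=a/s$ and $1\le a\le2^m$. Moreover $\xi$ is a convex combination of $X,y_0,\dots,y_j$. The function $U(t,\xi,y)=S(t,X,y)$ solves
\begin{equation}\label{eq:U}
\partial_tU+a^{-2}\big(|\nabla_\xi U|^2-\ep\Delta_\xi U\big)=-F(X,\vt),\qquad U(0)=g(\xi).
\end{equation}
Its first derivatives are bounded by the maximum principle. Differentiating twice in a fixed direction of $\xi$, we find that $M(t)=\sup\|D^2_\xi U(t)\|$ satisfies
\[
M(t)\le M(0)+\int_0^t\big(2a^{-2}M^2+La^2\big),\qquad M(0)<L .
\]
By \eqref{eq:tau}, $\frac{\mathrm d}{\mathrm dt}(La^2)\ge La^2/\tau>(2L^2+L)a^2$. A continuity argument yields $M\le La^2$.

We then consider in turn $\partial_\xi\partial_yU$, $\partial_y^2U$, and the derivatives of orders $3,4,\dots$ Each family solves transport-diffusion equations whose sources are affine in that family, with coefficients already bounded. The maximum principle and Gronwall's lemma bound them all. Equation \eqref{eq:U} now gives $|U-g(\xi)|\le C$, hence \eqref{eq:Sg}. Since $\Delta_\xi U$ is bounded, the comparison principle gives the Lipschitz dependence on $\ep$.
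\end{proof}

The last lemma justifies the treatment of $\ep<h^{3p}$. For equations without constraint, the rate $\ell(\ep)$ appears in \cite{CD,CG}.

\begin{lem}\label{lem:eps}
If $0\le\ep\le\ep'\le1$ and $\ep'>0$, then $\|u_{\ep'}-u_\ep\|_\infty+\|I_{\ep'}-I_\ep\|^2_{L^1}\le C\ell(\ep')$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:known} it suffices to treat $\ep>0$. Lemma \ref{lem:rep} and \eqref{eq:Laplace}, applied in the variables $y_i-x$, show that changing $\ep$ into $\ep'$ with a fixed control changes $u[\vt]$ by $O(\ell(\ep'))$. With $e=\int_0^t(\theta_{\ep'}-\theta_\ep)$, Lemma \ref{lem:stab} then gives
\[
u_{\ep'}-u_\ep=\beta e+O\Big(\ell(\ep')+\int_0^t|e|\dd\mu\Big).
\]
The minima of $u_\ep(t,\cdot)$ and $u_{\ep'}(t,\cdot)$ are $O(\ell(\ep'))$, by \eqref{eq:Laplace} and Lemma \ref{lem:BV}. As $\beta\ge1/K_1$, we obtain $|e(t)|\le C\ell(\ep')+C\int_0^t|e|\dd\mu$. The measure $\mu$ is absolutely continuous and has bounded mass. So $\|e\|_\infty\le C\ell(\ep')$, and the bound on $u$ follows.

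On any interval $\mathcal I$ we have $\int_{\mathcal I}|\dot e|\le2\|e\|_\infty+|\mathcal I|\,\TV(\dot e;\mathcal I)$. Summing over intervals of length comparable to $\ell(\ep')^{1/2}$ gives the bound on $I$.
\end{proof}

\section{Convergence of the scheme}\label{sec:cv}

In this section $\ep\ge h^{3p}$, and we write $u,\theta$ for $u_\ep,\theta_\ep$. We use only one property of the implementation, which is established in Section \ref{sec:cost}:
\begin{equation}\tag{M}\label{eq:M}
\text{each $\vt^l$ has at most $h^{-1/4}$ intervals of monotonicity in $[t_n,t_n^*]$.}
\end{equation}

\begin{prop}\label{prop:cv}
Suppose that $n$ steps have been performed, and that they satisfy \eqref{eq:M}. Then $n\le C/h$, and on $[0,t_n)$
\begin{equation}\label{eq:cv}
|\theta_h-\theta|\le h^{p+3},\qquad |u[\theta_h]-u|\le C\delta/h .
\end{equation}
\end{prop}

\begin{proof}
Let $e(t)=\int_0^t(\theta_h-\theta)$, $E_n=\sup_{[0,t_n]}|e|$ and $\Sigma_n=h\sum_{i\le n}E_i$. We prove by induction the first inequality in \eqref{eq:cv}, together with the following properties for $i<n$:
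\begin{gather}
E_{i+1}\le3(i+1)\delta+C_1\Sigma_i,\label{eq:ind1}\\
t_{i+1}=t_i^*\quad\text{or}\quad|\theta(t_{i+1})-\theta(t_i)|\ge h/4 .\label{eq:ind2}
\end{gather}
The constant $C_1$ is fixed in Step (ii). Assume these properties at rank $n$.

\step{i} \emph{The past.} By \eqref{eq:ind2} and Lemma \ref{lem:BV}, $n\le T/h+m+4\,\TV(\theta)/h\le C/h$. Then \eqref{eq:ind1} and the discrete Gronwall lemma give
\begin{equation}\label{eq:En}
E_n+\Sigma_n\le C\delta/h .
\end{equation}
On each past step $|\theta-\bar\theta_i|\le h$, so the variation of $\theta$ is $O(h)$ by Lemma \ref{lem:BV}. By \eqref{eq:M}, the variation of $\theta_h$, jumps included, exceeds it by at most $Ch^{-1/4}h^{p+3}$. Hence
\begin{equation}\label{eq:past}
\int_{[0,t_n)}|e|\,(\mathrm dt+|\mathrm d\theta|+|\mathrm d\theta_h|)\le C\Sigma_n,
\end{equation}
with $C$ independent of $C_1$. Lemma \ref{lem:stab} now gives the second inequality in \eqref{eq:cv}.

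\step{ii} \emph{One sweep.} We have $|\theta(t_n)-\bar\theta_n|\le h^{p+3}$. Let $[t_n,\hat t]$ be the largest interval in $[t_n,t_n^*]$ on which $|\theta-\bar\theta_n|\le3h/4$. Set $e^l=\int_0^t(\vt^l-\theta)$ and $\mathcal E_l=\sup_{[t_n,\hat t]}|e^l|$.

On this interval the variation of $\theta$ is $O(h)$. That of $\vt^l$ is $O(h^{3/4})$, by \eqref{eq:M} and the limiter. Also $\beta=b_n+O(h)$ in Lemma \ref{lem:stab}. With \eqref{eq:past}, we obtain on $[t_n,\hat t]\times\R^d$
\[
|u[\vt^l]-u-b_ne^l|\le\rho_l,\qquad\text{where } K_1\rho_l=\tfrac12C_1\Sigma_n+h^{1/2}\mathcal E_l,
\]
for a suitable constant $C_1$. Let $A$ be the exact solution in \eqref{eq:S}, and $\hat e=e(t_n)+A-\int_{t_n}^t\theta$. Since $\hat e=e^l+A-\int_{t_n}^t\vt^l$, we have
\[
\frac{\mathrm d\hat e}{\mathrm dt}=\ln\int\psi\,\e^{-(u+b_n\hat e+w)/\ep}\dd x-\ln\int\psi\,\e^{-u/\ep}\dd x,\qquad|w|\le\rho_l .
\]
The right-hand side is negative if $\hat e>K_1\rho_l$, and positive if $\hat e<-K_1\rho_l$. Therefore
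\begin{equation}\label{eq:hate}
|\hat e|\le\max(E_n,K_1\rho_l),\qquad|\dot A-\theta|\le(K_1|\hat e|+\rho_l)/\ep .
\end{equation}
The limiter leaves $\int_{t_n}^t\theta$ unchanged on $[t_n,\hat t]$, is nonexpansive, and commutes with constants. Thus $\mathcal E_{l+1}\le\max(E_n,K_1\rho_l)+\delta$.

\step{iii} \emph{All the sweeps.} With $B_n=\max(E_n,C_1\Sigma_n)$, the last inequality implies
\[
(\mathcal E_{l+1}-B_n)_+\le h^{1/2}(\mathcal E_l-B_n)_++\delta .
\]
As $\mathcal E_0\le E_n+h^2$ and $h^{(r-1)/2}=\delta$, both $\mathcal E_{r-1}$ and $\mathcal E_r$ are at most $B_n+3\delta$. By \eqref{eq:En} and \eqref{eq:hate}, in the last sweep
\[
\Big|\frac{\mathrm d\tilde A}{\mathrm dt}-\theta\Big|\le\frac{C\delta}{h\ep}\le Ch^{p+4}\le h^{p+3}\qquad\text{on }[t_n,\hat t).
\]
The limiter is thus inactive on this interval, and $|\vt^r-\theta|\le h^{p+3}$ there.

\step{iv} \emph{The new time.} By continuity of $\theta$, we have $t_{n+1}>t_n$. If $\hat t<t_n^*$, then $|\theta(\hat t)-\bar\theta_n|=3h/4$, and the threshold $h/2$ is reached before $\hat t$. So in all cases $t_{n+1}\le\hat t$, and \eqref{eq:ind2} holds for $i=n$. Finally, \eqref{eq:ind1} gives $B_n\le3n\delta+C_1\Sigma_n$. Since $E_{n+1}\le B_n+3\delta$, this proves \eqref{eq:ind1} for $i=n$.
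\end{proof}

\section{Approximation of Laplace integrals}\label{sec:lap}

We now show that integrals such as \eqref{eq:H} can be computed to any order with very few polynomial pieces. The pieces are allowed to have curved boundaries.

A \emph{$k$-set} is a subset of $\R^N$ given by a Boolean combination of at most $k$ polynomial inequalities of degree at most $k$. The dimension $N$ is always bounded. We use three classical facts.
\begin{itemize}
\item \emph{Tarski-Seidenberg theorem} \cite{BPR}. A set defined from $k$-sets by a first-order formula of bounded size is a $k'$-set with $k'$ bounded. Its description is computed in a bounded number of operations.
\item \emph{Cylindrical decomposition} \cite{BPR,CEGS}. Given $M$ polynomials of degree at most $k$, one can partition $\R^N$ into $k'$-sets on which their signs are constant, and find these signs, in $C(k,N)M^{c(N)}$ operations. Here $k'=k'(k,N)$, and the exponent does not depend on $k$.
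\item \emph{Remez inequality} \cite{BG}. If a polynomial of degree at most $k$ has a coefficient of modulus $1$, the subset of $[0,1]^N$ where its modulus is at most $\sigma$ has measure at most $C(k,N)\sigma^{1/k}$.
\end{itemize}

The functions below depend on $h$ and on other parameters, in which all statements are uniform. A quantity is \emph{moderate} if it is bounded by a fixed power of $1/h$. All functions are moderate, and are defined on boxes with moderate sides.

A \emph{$(P,\eta)$-approximation} of $f$, of \emph{complexity} $k$, is a partition of the box into at most $kh^{-\eta}$ $k$-sets, with a polynomial of degree at most $k$ on each, such that the mean absolute error is at most $h^P$. It is \emph{uniform} if the error is at most $h^P$ everywhere.

We say that $f$ is \emph{accessible from} $f_1,\dots,f_i$ if for all $P,\eta>0$ there are $P',\eta'>0$ with the following property. For each $k$ there is $k'$ such that, for small $h$, any $(P',\eta')$-approximations of $f_1,\dots,f_i$ of complexity $k$ can be converted, in $k'h^{-\eta}$ operations, into a $(P,\eta)$-approximation of $f$ of complexity $k'$. Note that $P'$ and $\eta'$ do not depend on $k$. This relation is transitive. If no input is needed, $f$ is called accessible.

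\begin{lem}\label{lem:root}
A moderate function whose graph is a given $k$-set, with $k$ bounded, is accessible.
\end{lem}

\begin{proof}
After rescaling, the function $\xi$ is bounded and the box is $[0,1]^N$. Its graph has empty interior. Hence $Q(x,\xi(x))=0$, where $Q(x,z)$ is the product of the nonzero polynomials describing the graph. All sets below have bounded complexity, by the Tarski-Seidenberg theorem.

We allow $\xi$ to be defined only on a subset of the box, and prove the following by induction on $\deg_zQ$. The domain splits into $O(h^{-\eta})$ sets. Some of them, of total measure $O(h^P)$, are discarded. On each of the others, $|\xi-\pi|\le Ch^P$ for a polynomial $\pi$ of bounded degree. As $P$ is arbitrary, this implies the lemma.

Normalize the largest coefficient of $Q$ to have modulus $1$. Discard the null set where the leading coefficient in $z$ vanishes; this settles the case $\deg_zQ=0$. Discard also the set where all coefficients of $Q(x,\cdot)$ are smaller than $h^C$. It has measure $O(h^P)$ for large $C$, by the Remez inequality.

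Let $\rho(x)$ be the minimum of $1$ and the distance from $\xi(x)$ to the real zeros of $\partial_zQ(x,\cdot)$ and $\partial^2_zQ(x,\cdot)$. The latter is omitted if $\deg_zQ=1$. Where $\rho<1$, apply the induction hypothesis to the smallest nearest zero. Where $\rho=1$, take $\pi=0$. We obtain pieces on which $|\xi-\pi|\le C(\rho+h^P)$. Nothing more is needed where $\min(\rho,|\xi-\pi|)\le h^P$. Elsewhere $h^P\le|\xi-\pi|\le C\rho$.

Let $D=\partial_zQ(x,\xi(x))$. On $[\xi-\rho,\xi+\rho]$ the function $|\partial_zQ|$ is monotone, so it is at most $|D|$ on one half of this interval. By equivalence of norms on polynomials of bounded degree,
\begin{equation}\label{eq:Markov}
|\partial_zQ|\le C|D|,\qquad|\partial_z^2Q|\le C|D|/\rho\qquad\text{on }[\xi-\rho,\xi+\rho].
\end{equation}
As $Q(x,\xi)=0$, all coefficients of $Q(x,\cdot)$ are then $O(\rho^{-C}|D|)$. Thus $h^C\le|D|\le C$.

Let $\lambda$ be a small positive power of $h$. Split each piece according to the signs of $\xi-\pi$ and $D$, and to their values up to a factor $1+\lambda$. This multiplies the number of pieces by $O(\lambda^{-2}\ln^2h)$. On each new piece there are constants $c_1,c_2$ with
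\[
|\xi-\pi-c_1|\le C\lambda\rho,\qquad|c_2D-1|\le\lambda .
\]
Define polynomials by $\pi_0=\pi+c_1$ and $\pi_{i+1}=\pi_i-c_2Q(x,\pi_i)$. By \eqref{eq:Markov}, $|\pi_{i+1}-\xi|\le C\lambda|\pi_i-\xi|$. A bounded number of iterations gives the accuracy $h^P$.
\end{proof}

\begin{lem}\label{lem:calc}
\begin{enumerate}[(i)]
\item Sums and products are accessible from their terms.
\item $\varphi\circ f$ is accessible from $f$ if $\varphi$ is continuous and piecewise affine, with boundedly many pieces and moderate coefficients, or if $\varphi=\min(\exp,h^{-C})$.
\item The integral of $f$ with respect to some of its variables is accessible from $f$.
\item If a function of one variable has a moderate Lipschitz constant, its approximations can be taken uniform.
\end{enumerate}
\end{lem}

\begin{proof}
An approximation can be truncated at a moderate bound for the function, by splitting each piece in three. Item (i) then follows by intersecting partitions.

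In (ii), $\varphi$ has a moderate Lipschitz constant. It is uniformly within $h^P$ of a piecewise polynomial of bounded degree with $O(h^{-\eta}|\ln h|)$ pieces, for any $P$ and $\eta$. For the exponential, take $0$ below $P\ln h$ and Taylor polynomials above. It remains to compose the two approximations.

For (iii), it suffices to integrate in one variable $z$. Let $\sum_i\pi_i\mathbf 1_{B_i}$ be a truncated approximation. The fibers of $B_i$ are unions of boundedly many intervals, and $\pi_i$ has a polynomial primitive. So $\int\pi_i\mathbf 1_{B_i}\dd z$ is a moderate function whose graph has bounded complexity. Apply Lemma \ref{lem:root} to each of these functions, and add the results on a cylindrical decomposition. The number of pieces is raised to a power which depends only on the dimension.

For (iv), rescale the interval to $[0,1]$, and let $L_f$ be the Lipschitz constant. Take an approximation with $M$ pieces and mean error $\sigma^2$. If an interval $\mathcal I$ of length $\sigma$ lies in one piece and $t\in\mathcal I$, then
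\[
\|\pi-f(t)\|_{L^\infty(\mathcal I)}\le C\sigma^{-1}\|\pi-f(t)\|_{L^1(\mathcal I)}\le C(1+L_f)\sigma .
\]
The pieces shorter than $\sigma$ have total length at most $M\sigma$. On each of them, use the endpoint value of a nearest long piece. The uniform error is at most $C(1+L_f)M\sigma$, and we take for $\sigma$ a large power of $h$.
\end{proof}

From now on $\Lambda=\ln^2h$, and $\B$ denotes the cube $[-\Lambda,\Lambda]^N$.

\begin{lem}\label{lem:lap}
Let $h^{3p}\le\ep\le1$. Let $\Psi(t,z)$ and $\beta(z)\in[1/K_1,K_1]$ be moderate, with moderate Lipschitz constants in $z\in\B$. Then the solution $A_*(t)$ of
\[
Z(t,A):=\int_\B\e^{-(\Psi(t,z)+\beta(z)A)/\ep}\dd z=1
\]
is accessible from $\Psi$ and $\beta$. In particular, taking $\beta=1$, so is $\ep\ln\int_\B\e^{-\Psi/\ep}\dd z$.
\end{lem}

\begin{proof}
There is a moderate $B$ such that $|A_*|\le B-1$. For $|A|\le B$, let $Z^\flat$ be the integral obtained by truncating the integrand at $h^{-C}$. The exponent has a moderate Lipschitz constant. If the truncation is active at some point, the integrand is therefore at least $h^{-C}/\e$ on a set of measure $h^{C'}$, with $C'$ independent of $C$. For large $C$ this gives $\min(Z^\flat,2)=\min(Z,2)$.

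Let $\varphi$ vanish below $1$, equal $1$ above $1+h^P$, and be affine in between. Since $\partial_A\ln Z\le-1/K_1$,
\[
\Big|A_*(t)+B-\int_{-B}^B\varphi(Z^\flat(t,A))\dd A\Big|\le K_1h^P .
\]
The integral is accessible from $\Psi$ and $\beta$ by Lemma \ref{lem:calc}, and $P$ is arbitrary.
\end{proof}

\section{Cost of the scheme}\label{sec:cost}

We still suppose $\ep\ge h^{3p}$. Write $z=(x,y)$, and consider a step $[t_n,t_n^*]$ with a control $\vt$. By Lemma \ref{lem:rep}, the function \eqref{eq:H} reads
\begin{equation}\label{eq:Psi}
H(t,A)=\ln\int\e^{-(\Psi(t,z)+b_n(x)A)/\ep}\dd z,\qquad\Psi=\Phi-\ep\ln\psi-b_n\int_{t_n}^t\vt .
\end{equation}
By \eqref{eq:Sg} and \eqref{A3}, $\Psi\ge c|z|-C$, and $\Psi\le C$ on the unit ball. For bounded $A$, restricting the integral to $\B$ thus changes $H$ by $O(\e^{-c\Lambda})=O(h^\infty)$, that is, by less than any power of $h$. The same holds for the integral in \eqref{eq:rep} when $|x|\le|\ln h|$.

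We first compute the phase. It is smooth in $z$, so a spectral method applies.

\begin{lem}\label{lem:lin}
Let $P,\eta>0$. Suppose that, on each step, $\vt$ is piecewise polynomial of bounded degree and lies within $h$ of a constant. Let $M$ be its number of pieces on the current step. From $O(h^{-\eta})$ numbers stored at time $t_n$, one can approximate $\Phi$ and $\Psi$ within $h^P$, uniformly on $[t_n,t_n^*]\times\B$, in $O(Mh^{-\eta})$ operations. The same work updates the stored numbers.

The approximations are polynomial on the products of the $M$ time intervals with $O(h^{-\eta})$ cubes. Their degree depends on $\vt$ only through its degree on the current step.
\end{lem}

\begin{proof}
Let $\lambda$ be a sufficiently small positive power of $h$. We solve \eqref{eq:U} for each $y$ in a grid of $[-\Lambda,\Lambda]^{dm}$ with mesh comparable to $\lambda$. When $z\in\B$, the corresponding $\xi$ lies in $[-\Lambda,\Lambda]^d$.

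\step{i} \emph{Periodization.} Let $\chi$ be smooth, equal to $1$ on $[-2,2]^d$, and supported in $[-3,3]^d$. Multiply the initial datum and the source in \eqref{eq:U} by $\chi(\xi/\Lambda)$, and extend them with period $8\Lambda$. Their derivatives stay bounded, and the bounds on their Hessians increase by $O(1/\Lambda)$. The proof of Lemma \ref{lem:rep} therefore bounds the derivatives in $\xi$ of the periodic solution $U^\sharp$.

On $[-2\Lambda,2\Lambda]^d$, the difference $U-U^\sharp$ is $O(\Lambda)$, vanishes initially, and solves a homogeneous linear equation with bounded drift. Comparison with $C\Lambda\e^{Ct-2\Lambda}\sum_i\cosh\xi_i$ shows that it is $O(h^\infty)$ on $[-\Lambda,\Lambda]^d$.

\step{ii} \emph{Discretization in the trait.} Let $\Pi$ be the Fourier projection on frequencies at most $1/\lambda$, and $f^\sharp$ the periodic source. Consider
\begin{equation}\label{eq:Gal}
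\partial_tV+a^{-2}\Pi\big(|\nabla V|^2-\ep\Delta V\big)=\Pi f^\sharp,\qquad V=\Pi V .
\end{equation}
The function $\Pi U^\sharp$ solves it up to $O(h^\infty)$. Suppose that $V$ solves it up to $h^{P'}$, with $P'$ large, and that $w=V-\Pi U^\sharp$ is initially $O(h^{P'})$. Integrating by parts over one period,
\[
\frac{\mathrm d}{\mathrm dt}\|w\|_2^2\le a^{-2}\int(2\Delta\Pi U^\sharp+\Delta w)\,w^2+C\Lambda^{d/2}h^{P'}\|w\|_2 .
\]
As long as $|\Delta w|\le1$, this yields $\|w\|_2\le C\Lambda^{d/2}h^{P'}$. Since $w=\Pi w$, we get $\|w\|_{\mathcal C^2}\le h^{P'-1}$. By continuity the bound holds at all times.

\step{iii} \emph{Discretization in time.} On the current step, replace $a^{-2}$ and $f^\sharp$ by Taylor polynomials in $(t,\vt)$. Both variables vary by $O(h)$. Compute the Fourier coefficients, and those of the initial datum, by the trapezoidal rule with mesh comparable to $\lambda^2$. Its error is $O(h^\infty)$.

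Within distance $1$ of $\Pi U^\sharp$ in the supremum norm, the vector field in \eqref{eq:Gal} has size and Lipschitz constant at most $(\Lambda/\lambda)^C\le h^{-1/2}$. Each Picard iteration, started from the constant $V(t_n)$, thus gains a factor $h^{1/2}$. A bounded number of them gives a residual below $h^{P'}$. The iterates are polynomial in time on the pieces of $\vt$, and are computed exactly in $O(M(\Lambda/\lambda)^C)$ operations. The stored numbers are the Fourier coefficients of $V(t_n)$ for all grid values of $y$.

\step{iv} \emph{Reconstruction.} At the points $z$ of a grid of $\B$, approximate $S(t,z)$ by $V(t,\xi(t,z))$. Replace each Fourier mode by its Taylor polynomial in $t-t_n$, which is accurate because $h/\lambda\le h^{1/2}$. Then use piecewise tensor Lagrange interpolation in $z$, of large fixed degree $q$. By Lemma \ref{lem:rep} its error is $O(\lambda^{q+1})$. The other terms of $\Phi$ and $\Psi$ are explicit and are treated in the same way. The exponents in the operation counts depend only on $d$ and $m$. We can thus choose first $\lambda$, and then $q$ and $P'$.
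\end{proof}

We next solve the stiff scalar equation.

\begin{lem}\label{lem:ode}
Suppose that $|H(t_n,0)|\le C$, and let $\dot A=H(t,A)$ with $A(t_n)=0$. Then $\dot A$ is accessible from $\Psi$, with uniform approximations.
\end{lem}

\begin{proof}
The derivatives of $H$ with respect to $A/\ep$ are the cumulants of $-b_n$ under a probability measure. They are bounded, and $-K_1\le\ep\,\partial_AH\le-1/K_1$. Differentiating \eqref{eq:H} in time and integrating the Laplacian by parts gives $|\partial_tH|\le C/\ep$ for bounded $A$. The smooth function $b_n$ is accessible by interpolation.

\step{i} \emph{Rescaling.} The zero $A_*(t)$ of $H(t,\cdot)$ satisfies $|A_*(t_n)|\le C\ep$ and $|\dot A_*|\le C$. Since $\partial_AH\le-c/\ep$, it follows that $|A-A_*|\le C\ep$. Hence $|\dot A|\le C$ and $|\ddot A|\le C/\ep$. Extend $A_*$ by a constant before $t_n$, and set
\[
A_0(t)=\frac1\ep\int_{t-\ep}^tA_*,\qquad w=\frac{A-A_0}\ep,\qquad f(t,w)=H(t,A_0(t)+\ep w)-\dot A_0(t).
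\]
Then $\ep\dot w=f(t,w)$, and $|w|\le W$ for a constant $W$. For $|w|\le W+2$, the function $f$ and its derivatives in $w$ are bounded, $|\partial_tf|\le C/\ep$, and $\partial_wf\le-1/K_1$.

By Lemmas \ref{lem:calc} and \ref{lem:lap}, the functions $A_*$, $A_0$, $\dot A_0$ and $f(\cdot,w)$, for fixed $w$, are accessible from $\Psi$ with uniform approximations. It suffices to prove that the solution $w$ is accessible from $\Psi$. The same lemmas then apply to $\dot A=H(t,A_0+\ep w(t))$.

\step{ii} \emph{The mesh.} Let $\lambda$ be a small positive power of $h$, and $q$ a large integer. For each node $w_i=i\lambda$ in $[-W-2,W+2]$, compute a piecewise polynomial $f_i$ within $\lambda^q$ of $f(\cdot,w_i)$, with $O(1/\lambda)$ pieces. Cut the step at all their breakpoints, and wherever a nonconstant piece meets a multiple of $\lambda$. This gives $O(\lambda^{-3})$ intervals.

On such an interval, with left endpoint $t'$, we have $|f(t,\cdot)-f(t',\cdot)|\le C\lambda$. By interpolation, $|\partial_wf(t,\cdot)-\partial_wf(t',\cdot)|\le C\sqrt\lambda$. Since $\partial_wf\le-1/K_1$, the solution $w$ stays within $C\lambda$ of the solution of
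\[
\ep\dot{\bar w}=f(t',\bar w),\qquad\bar w(t')=w(t'),
\]
and $|\dot{\bar w}|\le C\ep^{-1}\e^{-(t-t')/(K_1\ep)}$. Cut the interval further at those points $t'+i\ep\lambda$, $i\le\lambda^{-2}$, which it contains. We obtain $O(\lambda^{-5})$ intervals in all, and $w$ oscillates by $O(\lambda)$ on each.

\step{iii} \emph{The local solver.} Consider one of these intervals, and a computed value $w^0$ within $\lambda$ of $w$ at its left endpoint $t''$. Let $\hat w$ be the exact solution starting from $w^0$. Let $\Gamma(t,w)$ be the polynomial which interpolates the $f_i(t)$ at the $q$ nodes nearest to $w^0$, and let $c_0=-\partial_w\Gamma(t'',w^0)$. For $w=w^0+O(\lambda)$ we have $|\Gamma-f|\le C\lambda^q$ and $|\partial_wf+c_0|\le C\sqrt\lambda$. Define
\[
\ep\dot w^{i+1}+c_0w^{i+1}=c_0w^i+\Gamma(t,w^i),\qquad w^{i+1}(t'')=w^0 .
\]
Duhamel's formula gives
\[
\|w^{i+1}-\hat w\|_\infty\le C\sqrt\lambda\,\|w^i-\hat w\|_\infty+C\lambda^q,
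\]
so that $w^{2q}$ is within $C\lambda^q$ of $\hat w$. The same formula expresses $w^{2q}$ from given polynomials by boundedly many operations of Lemma \ref{lem:calc}. Its Lipschitz constant is $O(1/\ep)$. It can therefore be approximated uniformly within $\lambda^q$ in $O(1/\lambda)$ operations.

We start from an approximation of $w(t_n)=-A_0(t_n)/\ep$, and treat the intervals in succession. The exact flow is nonexpansive, so the local errors add up to $O(\lambda^{q-5})$. The total cost is $O(\lambda^{-6})$. Choosing first $\lambda$ and then $q$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:UA}]
Suppose first that $\ep\ge h^{3p}$. We choose the exponents backwards, starting from $\eta_r=\min(\eta,1)/8$. Given $\eta_{l+1}$, Lemma \ref{lem:ode} provides $(P_l',\eta_l')$ such that a $(P'_l,\eta_l')$-approximation of $\Psi$ yields $\dot A$ within $\delta$, with $O(h^{-\eta_{l+1}})$ pieces and operations. Set $\eta_l=\frac12\min(\eta_l',\eta_{l+1})$. We use Lemma \ref{lem:lin} with an accuracy exponent at least $\max_lP_l'$, and a cost exponent at most $\eta_0$.

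The control $\vt^0$ is constant on the current step. If $\vt^l$ has $O(h^{-\eta_l})$ pieces, Lemma \ref{lem:lin} gives the required approximation of $\Psi$. Lemma \ref{lem:ode} and an exact integration then give $\tilde A$.

Up to affine terms, the limiter consists of a running minimum and a running maximum. On an interval where a polynomial is monotone, its running extremum has at most two pieces. So the limiter multiplies the number of pieces by a bounded factor, at a proportional cost, and $\vt^{l+1}$ has $O(h^{-\eta_{l+1}})$ pieces. The complexities are determined successively for $l=0,\dots,r$. They are the same at each step, because each step restarts from a constant. Thus \eqref{eq:M} holds, and one step costs $O(h^{-2\eta_r})$.

The hypothesis of Lemma \ref{lem:ode} holds at each step. Indeed, Proposition \ref{prop:cv} applied to the previous steps gives $|H^l(t_n,0)-\theta_\ep(t_n)|\le C\delta/(h\ep)\le1$. The same proposition bounds the number of steps. It also gives (ii) and (iii), since $\delta/(h\ep)\le h^{p+4}$.

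The number $\bar\theta_0$ is computed by Lemma \ref{lem:lap}. For a value $u_h(t,x)$, apply that lemma to the stored approximation of $y\mapsto\Phi(t,x,y)$. This adds one condition on the two exponents used in Lemma \ref{lem:lin}, which we impose from the start. This proves (i).

If $\ep<h^{3p}$, Lemma \ref{lem:lap} also provides a constant $\kappa$ satisfying \eqref{A3} for the parameter $h^{3p}$. By Lemma \ref{lem:eps}, the change of parameter adds an error $O(\ell(h^{3p})^{1/2})=O(h^p)$ in (ii).
\end{proof}

\section{Structure of the limit for analytic data}\label{sec:an}

In this section $R$ and $g$ are analytic, and $\theta=\ln J$. A \emph{Puiseux series} is a power series in $t^{1/q}$ for some integer $q$. We use standard facts on subanalytic sets \cite{BM,DM}. The minimum of an analytic family over a compact cube is subanalytic, and so is some choice of minimizer. A bounded subanalytic function of $t>0$ is a convergent Puiseux series near $0$. Compact subanalytic sets have analytic cylindrical cell decompositions.

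We also need a result on formal series. Let $\K$ be the field of series $\sum_ia_it^{\lambda_i}$ with $a_i\in\R$, $\lambda_i\in\mathbb Q$ and $\lambda_i\to+\infty$. It is ordered so that $t$ is positive and infinitesimal, and it is complete for the $t$-adic topology. Analytic functions are evaluated at bounded points of $\K^N$ by Taylor expansion at the constant term.

\begin{thm}[{\cite[Sections 2 and 3]{CLR}}]\label{thm:CLR}
Add to the ordered field $\K$ all functions $\sum_if_i(z)t^{\lambda_i}$ on $[-1,1]^N\subset\K^N$, where the $f_i$ are real power series whose radii of convergence exceed a common number greater than $1$. The resulting structure is o-minimal.
\end{thm}

We use only the standard consequence that each such function, being continuous and definable, attains its minimum.

Let $\ep\to0$ in Lemma \ref{lem:rep}, with $\vt=\theta_\ep$. By the bounds on $S$, a subsequence of the phases converges locally uniformly, with all derivatives in $z=(x,y)\in\R^N$. By \eqref{eq:Laplace}, the limit satisfies on $[T_j,T_{j+1}]$
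\begin{equation}\label{eq:Phi0}
v(t,x)=\min_y\Phi(t,x,y),\qquad\partial_t\Phi+|\nabla_x\Phi|^2=-F(x,\theta).
\end{equation}
Its Hessian is bounded, so the flow of $2\nabla_x\Phi$ consists of diffeomorphisms, and $\Phi$ is given by characteristics. These depend analytically on their initial data. At the times $T_j$ the phase changes by a quadratic polynomial. Hence $\Phi(t,\cdot)$ is analytic for every $t$. Its minimum is $0$, and all its zeros lie in the interior of a fixed cube, which we now denote by $\B$.

\begin{prop}\label{prop:Puis}
On each side of every $t_0\in[0,T]$, and close to $t_0$, the function $\theta$ is a convergent Puiseux series in $|t-t_0|$.
\end{prop}

\begin{proof}
Write the time as $t_0\pm t$ with $t>0$ small. Let $\bar\theta$ be the corresponding one-sided limit of $\theta$, and $b(z)=\mp\partial_\theta F(x,\bar\theta)$. This function has a constant sign, and $|b|\ge1/K_1$.

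Let $\vt$ be a possibly complex function of small variation on a short segment $[0,t]\subset\mathbb C$, with $\vt(0^+)=\bar\theta$. Complex characteristics define a solution $\Phi[\vt]$ of
\[
\partial_t\Phi=\mp\big(\nabla_x\Phi\cdot\nabla_x\Phi+F(x,\vt)\big)
\]
which starts from the phase at time $t_0$. It is bounded and holomorphic in $z$ on a fixed complex neighborhood $\Omega$ of $\B$. If $\vt$ is holomorphic in $t^{1/q}$, so is $\Phi[\vt]$. The computation of Lemma \ref{lem:stab} applies, with integration along the characteristics of $\mathcal P$ in place of the maximum principle. After shrinking $\Omega$ once, it gives for $e=\int_0^t(\vt_1-\vt_2)$
\begin{equation}\label{eq:key}
\big|\Phi[\vt_1]-\Phi[\vt_2]-be\big|(t,z)\le C\omega(t)\sup_{[0,t]}|e|,\qquad\omega(t)=|t|+\TV(\vt_1;(0,t])+\TV(\vt_2;(0,t]).
\end{equation}
By Cauchy's estimates, each $z$-derivative of $\Phi[\vt_1]-\Phi[\vt_2]$ is $O(\sup_{[0,t]}|e|)$ near $\B$.

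\step{i} \emph{A formal solution.} We run the sweeps at $\ep=0$. Set $\vt^0=\bar\theta$, and define for small $t>0$
\[
\min_{\B}\big(\Phi[\vt^l](t,\cdot)+bD_l(t)\big)=0,\qquad\vt^{l+1}=\vt^l+\dot D_l,\qquad e_l=\int_0^t(\vt^l-\theta).
\]
Suppose that $\vt^l$ is a convergent Puiseux series with constant term $\bar\theta$. Then $D_l=\mp\min_\B(\Phi[\vt^l]/|b|)$ is a convergent Puiseux series, and $e_{l+1}=e_l+D_l$. Since $\min_\B\Phi[\theta]=0$, \eqref{eq:key} gives
\begin{equation}\label{eq:gain}
|e_{l+1}(t)|\le C\omega_l(t)\sup_{[0,t]}|e_l|,
\end{equation}
where $\omega_l$ corresponds to $(\vt^l,\theta)$ and tends to $0$ with $t$. As $e_l=o(t)$, we get $D_l=o(t)$. So $\vt^{l+1}$ has constant term $\bar\theta$, and the induction continues.

There is $\alpha\in(0,1]$ such that $D_0=O(t^{1+\alpha})$. From $e_0=e_1-D_0$ and \eqref{eq:gain} we get $e_0=O(t^{1+\alpha})$. Since $\theta$ is monotone, $|\theta(t)-\bar\theta|\le|e_0(2t)|/t=O(t^\alpha)$. By induction, \eqref{eq:gain} now yields
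\begin{equation}\label{eq:orders}
\omega_l=O(t^\alpha),\qquad|e_l|+|D_l|+\big|\min_\B\Phi[\vt^l]\big|=O(t^{1+(l+1)\alpha}).
\end{equation}
The series $\vt^l$ therefore converge in $\K$. By \eqref{eq:key}, the series $\Phi[\vt^l]$ converge $t$-adically to some $\hat\Phi=\sum_i\phi_i(z)t^{\lambda_i}$, with $0\le\lambda_i\to\infty$ and all $\phi_i$ holomorphic on $\Omega$.

Let $\B_\K\subset\K^N$ be the cube with the same endpoints as $\B$. By \eqref{eq:orders}, $\hat\Phi\ge0$ at the points of $\B_\K$ whose coordinates are finite sums. By density, $\hat\Phi\ge0$ on $\B_\K$. Subanalytic minimizers of $\Phi[\vt^l]$ give points of $\B_\K$ at which $\hat\Phi$ tends to $0$ as $l\to\infty$. Cover $\B$ by finitely many small cubes, and apply Theorem \ref{thm:CLR} to each. We find that $\hat\Phi$ has a zero in $\B_\K$. The constant term of any zero is a zero of the phase at time $t_0$, so it is interior to $\B$. Hence $\nabla_z\hat\Phi$ vanishes at every zero.

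\step{ii} \emph{A nondegenerate system.} The zeros of $\hat\Phi$ may be degenerate and not isolated. We select one by a maximal rank argument, of the kind used by Wilkie \cite{W}. Let $\mathcal A$ be the real algebra generated by the nonnegative rational powers of $t$, the coordinates $z_i$, the function $\hat\Phi$ and its $z$-derivatives. For a zero $\hat z$ of $\hat\Phi$, let $\mathfrak p=\{f\in\mathcal A:f(\hat z)=0\}$. Choose $\hat z$ such that the rank $k$ over $\K$ of $\{\nabla f(\hat z):f\in\mathfrak p\}$ is maximal. We claim that $k=N$.

Suppose that $k<N$. After reordering the coordinates, there are $f_1,\dots,f_k\in\mathfrak p$ whose Jacobian determinant $\Delta$ in $(z_1,\dots,z_k)$ is nonzero at $\hat z$; if $k=0$, then $\Delta=1$. The formula
\[
\mathcal Df=\det\frac{\partial(f_1,\dots,f_k,f)}{\partial(z_1,\dots,z_{k+1})}
\]
defines a derivation of $\mathcal A$, and $\mathcal D\mathfrak p\subset\mathfrak p$ by definition of $k$. For infinitesimal $\sigma\in\K$, the flow $z(\sigma)=\sum_i\sigma^i(\mathcal D^iz)(\hat z)/i!$ converges, because its coefficients have nonnegative order in $t$. For $f\in\mathfrak p$,
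\[
f(z(\sigma))=\sum_i\frac{\sigma^i}{i!}(\mathcal D^if)(\hat z)=0 .
\]
In particular $z(\sigma)$ is a zero of $\hat\Phi$. Moreover $z_{k+1}(\sigma)=\hat z_{k+1}+\Delta(\hat z)\sigma+O(\sigma^2)$. Let $\pi$ be a finite truncation of $\hat z_{k+1}$ of high order. By Hensel's lemma, $z_{k+1}(\sigma)=\pi$ for some $\sigma$ so small that $\Delta(z(\sigma))\ne0$. The elements $f_1,\dots,f_k,z_{k+1}-\pi$ of $\mathcal A$ then vanish at $z(\sigma)$ and have independent gradients. This contradicts maximality.

We have thus obtained $(f_1,\dots,f_N)\in\mathfrak p^N$ whose Jacobian determinant at $\hat z$ has a finite order $\nu$ in $t$. Fix polynomial expressions for the $f_i$ in the generators of $\mathcal A$. Let $\mathcal F[\vt](t,z)$ be the result of substituting $\Phi[\vt]$ for $\hat\Phi$ in them.

\step{iii} \emph{A convergent solution.} Fix an integer $P\ge2\nu+3$. Take $\vt_*=\vt^{l_0}$ with $l_0$ large, and a finite truncation $z_*$ of $\hat z$ of high order. We can arrange that $\vt^l-\vt_*=O(t^P)$ for $l\ge l_0$, and that at $z=z_*(t)$
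\[
|\Phi[\vt_*]|+|\nabla_z\Phi[\vt_*]|+|\mathcal F[\vt_*]|=O(t^{P+1}),\qquad(D_z\mathcal F[\vt_*])^{-1}=O(t^{-\nu}).
\]
For $e$ holomorphic in a root of $t$ on $|t|<\rho$, set $\|e\|_\rho=\sup|e|/|t|^P$. Call $e$ \emph{admissible} if $\|e\|_\rho\le1$ and $|\ddot e|\le1$.

Let $\rho$ be small and $e$ admissible. Then $\mathcal F[\vt_*+\dot e]-\mathcal F[\vt_*]$ and its $z$-derivatives are $O(t^P)$. On the ball $|z-z_*|\le|t|^{\nu+1}$, the Jacobian matrix differs from $D_z\mathcal F[\vt_*](t,z_*)$ by $O(t^{\nu+1})$. The contraction principle gives a unique zero $z[e](t)$ of $\mathcal F[\vt_*+\dot e]$ in this ball. It is holomorphic in a root of $t$, and
\[
|z[e]-z_*|\le C|t|^{P-\nu},\qquad|z[e]-z[e']|\le C|t|^{P-\nu}\|e-e'\|_\rho .
\]
On the segment between $z[e]$ and $z[e']$, we have $\nabla_z\Phi[\vt_*+\dot e]=O(t^{P-\nu})$. Moving from one point to the other thus changes the phase by at most $C|t|^{2P-2\nu}\|e-e'\|_\rho$, and $2P-2\nu\ge P+3$. Define
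\[
\mathcal Te=e-\frac{\Phi[\vt_*+\dot e](t,z[e](t))}{b(z_*(0))}.
\]
By \eqref{eq:key} and these bounds, for all small $\rho$ and all admissible $e,e'$,
\begin{equation}\label{eq:contr}
\|\mathcal Te-\mathcal Te'\|_\rho\le\tfrac12\|e-e'\|_\rho,\qquad\|\mathcal T0\|_\rho\le\tfrac12 .
\end{equation}

To preserve admissibility, we iterate on the decreasing radii $\rho_i=\rho(1+\frac1{i+1})$. Let $e^{(0)}=0$ and $e^{(i+1)}=\mathcal Te^{(i)}$. By induction, $\|e^{(i+1)}-e^{(i)}\|_{\rho_i}\le2^{-i-1}$. Indeed, on $|t|<\rho_{i+1}$, Cauchy's estimate bounds the second derivative of this increment by $C(i+1)^42^{-i}|t|^{P-2}$. These bounds sum to less than $1$ for small $\rho$, so each $e^{(i)}$ is admissible on $|t|<\rho_i$. The limit $e^\infty$ is an admissible fixed point on $|t|<\rho$. All iterates involve the same root of $t$, so $\tilde\theta=\vt_*+\dot e^\infty$ is a convergent Puiseux series.

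\step{iv} \emph{Identification.} For $l\ge l_0$, the function $e'=\int_0^t(\vt^l-\vt_*)$ is admissible on a small disc. Long truncations of $\hat z$ annihilate $\mathcal F[\vt^l]$ and $\Phi[\vt^l]$ up to an order which tends to infinity with $l$. So $z[e']\to\hat z$ $t$-adically, and the order of $\mathcal Te'-e'$ tends to infinity. By \eqref{eq:contr},
\[
\|e'-e^\infty\|_\rho\le2\|\mathcal Te'-e'\|_\rho\qquad\text{for all small }\rho .
\]
Hence $\tilde\theta$ is the limit of the $\vt^l$ in $\K$. In particular it is real.

By \eqref{eq:orders}, $\tilde e=\int_0^t(\tilde\theta-\theta)$ is smaller than every power of $t$. By \eqref{eq:key}, so is $\min_\B\Phi[\tilde\theta]$. This minimum is a convergent Puiseux series, so it vanishes identically. Since also $\min_\B\Phi[\theta]=0$, \eqref{eq:key} gives $|\tilde e(t)|\le C\omega(t)\sup_{[0,t]}|\tilde e|$ with $\omega(t)\to0$. Thus $\tilde e=0$ for small $t$. As $\theta$ is monotone, $\theta=\tilde\theta$ there.
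\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:an}]
Item (i) follows from Proposition \ref{prop:Puis} and the compactness of $[0,T]$.

On each side of each $t_0$, the phase is analytic in $(|t-t_0|^{1/q},z)$ for $z$ near $\B$. By \eqref{eq:Phi0}, the zero set of $v$ is therefore compact and subanalytic. Take an analytic cylindrical cell decomposition of it, with $t$ as first coordinate, and refine the subdivision accordingly. Over each open interval, every cell is a union of graphs of analytic curves defined on the whole interval.

Let now $v(t,\bar x)=0$, with $t$ in such an interval. We show that $v$ is analytic near this point, by a conjugate point argument; see \cite{CF} for related results. A minimizer $\gamma$ in \eqref{eq:var} ending at $\bar x$ also minimizes with a free endpoint, because $v\ge0$. It thus satisfies
\[
\ddot\gamma=-2\nabla_xR(\gamma,J),\qquad\dot\gamma(0)=2\nabla g(\gamma(0)),\qquad\dot\gamma(t)=0,
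\]
and it is unique. Let $\gamma_\xi$ solve the first two equations with $\gamma_\xi(0)=\xi$. Let $\zeta$ be a directional derivative of $\gamma_\xi$ at $\xi=\gamma(0)$. The second variation $\mathcal Q$ of the action at $\gamma$ is nonnegative on $H^1(0,t)$, and integration by parts gives $\mathcal Q(\zeta,\varphi)=\frac12\dot\zeta(t)\cdot\varphi(t)$.

If $\zeta(t)=0$, then $\mathcal Q(\zeta,\zeta)=0$. Hence $\mathcal Q(\zeta,\cdot)=0$, so $\dot\zeta(t)=0$ and $\zeta\equiv0$. The map $\xi\mapsto\gamma_\xi(t)$ is thus a local diffeomorphism. By compactness and uniqueness of $\gamma$, the minimizers for points near $(t,\bar x)$ start near $\gamma(0)$. So $v$ is locally the action of $\gamma_\xi$ composed with the local inverse. It is analytic, since $J$ is analytic near $t$.

At a zero of $v$ we then have $\partial_tv=0$ and $\nabla v=0$. Equation \eqref{eq:P0} gives $R(\bar x,J)=0$ and $\partial_t\nabla v=-\nabla_xR$. Differentiating $\nabla v(t,\bar x(t))=0$ yields \eqref{eq:canon}, which proves (ii).

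Finally let $d=1$. The points near which $v(t,\cdot)$ vanishes identically form a bounded open set. By analyticity near the zeros, this set is also closed, so it is empty. The zeros are therefore isolated, and the finitely many cells above are curves. This proves (iii).
\end{proof}

\section*{Conclusion}

The singularities of \eqref{eq:P} and \eqref{eq:P0} arise from integrating or minimizing, over finitely many variables, a phase which is smooth in them. The coupling with the population size can be resolved by corrections which contract uniformly in $\ep$. For smooth data, these two facts give uniformly accurate schemes of every order. For analytic data, they show that the limit dynamics has finitely many phases.

It remains to replace the algebraic quadrature of Section \ref{sec:lap} by one which is efficient in practice, and to decide whether analytic data allow a cost polynomial in the number of digits. Our proofs use that competition acts through one scalar quantity, and they do not cover models with several resources.

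\end{document}
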